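\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\problembox}[1]{\begin{center}\fbox{\begin{minipage}{11.3cm}#1\end{minipage}}\end{center}}

\begin{document}

\title{A subexponential time algorithm for submodular minimization under arbitrary congruency constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A subexponential time algorithm for the CCSM}
\institute{}
\maketitle

\begin{abstract}
The Congruency-Constrained Submodular Minimization problem (CCSM) asks for a set that minimizes a submodular function among all sets whose size lies in a given residue class modulo a constant $M$. It is solvable in polynomial time if $M$ is a prime power. We solve it in time $2^{n^{o(1)}}$ for every $M$. The algorithm rests on a proof of a conjecture of Brakensiek, Gopi and Guruswami: if a polynomial with $n$ monomials represents NAND modulo $M$, then $n^{o(1)}$ of its monomials cover all its variables. The result extends to higher-order constraints over any finite abelian group and to Horn satisfiability. In particular, Horn satisfiability with one constraint modulo $6$ is NP-intermediate under the Exponential Time Hypothesis.
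\end{abstract}

\section{Introduction}

This paper deals with the \emph{Congruency-Constrained Submodular Minimization problem (CCSM)}. Its input is a ground set $E$ with $n$ elements, a family $\cL\subseteq 2^E$ closed under union and intersection (a \emph{lattice}), a submodular function $f\colon\cL\to\Z$, and a residue $\gamma$ modulo a constant $M$. The task is to solve
\begin{equation}\label{ccsm}
 \min\{f(S)\colon S\in\cL,\ |S|\equiv\gamma \pmod M\}.
\end{equation}

More generally, fix a finite abelian group $G$ and a number $d\ge1$. An \emph{order-$d$ constraint} assigns a weight $w_Y\in G$ to every set $Y$ of at most $d$ elements and requires
\begin{equation}\label{orderd}
 w(S):=\sum_{Y\subseteq S\colon |Y|\le d} w_Y=\gamma .
\end{equation}
The constraint in (\ref{ccsm}) is a special case with $G=\Z_M$ and $d=1$. Any fixed number of congruences can be combined into one constraint (\ref{orderd}).
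\smallskip

The CCSM contains the minimum odd cut problem \cite{PR}. Its case $M=2$ is an ingredient of the polynomial time algorithm for bimodular integer programming \cite{AWZ}, and larger moduli are studied with a view to integer programs with larger subdeterminants \cite{NSZ}.

Gr\"otschel, Lov\'asz and Schrijver \cite{GLS} solved the case $M=2$. Goemans and Ramakrishnan \cite{GR} handled the constraint $|S|\not\equiv\gamma\pmod M$. N\"agele, Sudakov and Zenklusen \cite{NSZ} solved the CCSM in time $n^{O(M)}$ for every prime power $M$ and asked about the remaining moduli. For minimum cuts in undirected graphs, N\"agele and Zenklusen \cite{NZ} gave a randomized approximation scheme for every constant modulus.
\smallskip

Brakensiek, Gopi and Guruswami \cite{BGG} studied the same constraint for Horn satisfiability. This problem, \textsc{Horn-Sat-Mod}$_M$, is also polynomially solvable for prime powers. If $M$ has at least two prime divisors, they proved that it is not polynomially solvable unless the Exponential Time Hypothesis (ETH) fails. They showed that the natural enumeration algorithms for both problems are governed by the following parameter.

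\begin{definition}\label{def:cov}
A multilinear polynomial with integer coefficients \emph{represents NAND modulo $M$} if the all-ones vector is the only $0/1$-vector at which it is divisible by $M$. Its \emph{covering number} is the smallest number of its monomials that together contain all its variables.
\end{definition}

Let such a polynomial have $n$ monomials. Its covering number is at most $M-1$ if $M$ is a prime power. If $M$ has $r\ge2$ prime divisors, it can be as large as $\Omega((\log n/\log\log n)^{r-1})$, by an argument in \cite{BGG} based on the construction of Barrington, Beigel and Rudich \cite{BBR}.

\begin{conjecture}[Brakensiek, Gopi and Guruswami \cite{BGG}]\label{conj}
For every fixed $M$, a polynomial with $n$ monomials that represents NAND modulo $M$ has covering number $n^{o(1)}$.
\end{conjecture}

The conjecture was posed in order to obtain algorithms with running time $2^{n^{o(1)}}$ for both problems. To the best of our knowledge, neither the conjecture nor such algorithms have been established for any $M$ that is not a prime power. The closest earlier result is the bound $n^{o(1)}$ on the \emph{fractional} covering number in \cite{BGG}. It does not imply the conjecture, because rounding a fractional cover loses the logarithm of the number of variables, and this number may be exponential in $n$.
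\medskip

\textbf{Contribution and organization of the paper.}
We prove Conjecture~\ref{conj} with the explicit bound
\begin{equation}\label{bound}
 \exp\bigl(O\bigl((\ln n)^{1-1/(2r)}\bigr)\bigr),
\end{equation}
where $r$ is the number of prime divisors of $M$. The same bound holds over every finite abelian group. As a consequence, the CCSM and Horn satisfiability under any constraint (\ref{orderd}) can be solved deterministically in time $2^{n^{o(1)}}$. Whether the CCSM is polynomially solvable for all $M$ remains open.

Our starting point is an idea of \c{C}ela, Klinz, Lendl, Woeginger and Wulf \cite{CKLWW} from the linearization of higher-order shortest path problems. They compare two continuations of a common subpath. In the difference of the two costs the interactions of highest order within the common part cancel. This leaves the question whether all paths have equal cost for a function of lower order, which is answered recursively.

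We apply this recursion to a different feasible set, namely the support of a low-degree polynomial over a field of another characteristic. In an acyclic digraph, any two paths meeting in a vertex can be spliced. Here two partial assignments need not have the same completions. However, their common completions form the support of a polynomial of at most twice the degree, and this suffices for the recursion. We conclude that low-degree polynomials modulo distinct primes have a common nonzero as soon as each is nonzero at sufficiently many unit vectors. A second argument extracts such polynomials from arbitrary sparse ones. Along the way we treat one prime at a time by grouping variables into blocks, as Tardos and Barrington \cite{TB} did. The passage from covering numbers to algorithms is due to \cite{NSZ,BGG} and is included for completeness.
\smallskip

Section~\ref{sec:prelim} fixes the notation. The result on common nonzeros is proved in Section~\ref{sec:common}. Section~\ref{sec:algo} contains the proof of the conjecture and the algorithm for the CCSM, and Section~\ref{sec:horn} treats Horn satisfiability.

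\section{Notations and preliminaries}\label{sec:prelim}

We identify the subsets of a finite set $V$ of variables with the vectors in $\{0,1\}^V$, and we write $\oplus$ for the symmetric difference. Every function $g$ from $2^V$ to an abelian group has a unique representation
\begin{equation}\label{moebius}
 g(C)=\sum_{Y\subseteq C}g_Y,\qquad\text{where}\quad g_Y=\sum_{C\subseteq Y}(-1)^{|Y\setminus C|}g(C).
\end{equation}
We therefore call $g$ a \emph{polynomial}. Its \emph{monomials} are the sets $Y$ with $g_Y\ne0$. Its \emph{degree} $\deg g$ is the largest size of a monomial, and constants have degree $0$. A \emph{top monomial} is a monomial of size $\deg g$. The \emph{support} of $g$ is $\supp g=\{C\colon g(C)\ne0\}$. We use four elementary facts.

\begin{enumerate}
\item[(P1)] Replacing each variable by $0$, by $1$, by a variable $y$ or by $1-y$ does not increase the degree. If $1-y$ is not used, it does not increase the number of monomials either. Over a field, $\deg(gh)\le\deg g+\deg h$.
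\item[(P2)] A polynomial of degree at most $\Delta$ that is constant on the sets of size at most $\Delta$ is constant. This follows from (\ref{moebius}).
\item[(P3)] A nonzero polynomial of degree at most $D$ has at least $2^{|V|-D}$ points in its support. Indeed, fixing the variables outside a top monomial does not change the coefficient of that monomial.
\item[(P4)] Any $k$ linearly independent linear forms over a field take prescribed values on at most $2^{|V|-k}$ points of $\{0,1\}^V$. Indeed, the values of $k$ pivot variables are determined by the others.
\end{enumerate}

For a fixed nontrivial finite abelian group $G$ and a fixed $d\ge1$ we study the following problem.

\problembox{\textbf{Problem:} CCSM with an order-$d$ constraint over $G$ (CCSM$_{G,d}$)\\[1ex]
\textbf{Instance:} A set $E$ of size $n\ge2$, a lattice $\cL\subseteq2^E$, a submodular function $f\colon\cL\to\Z$, a polynomial $w\colon2^E\to G$ of degree at most $d$, and $\gamma\in G$.\\[1ex]
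\textbf{Question:} Find a set that minimizes $f$ over $\{S\in\cL\colon w(S)=\gamma\}$, or report that this family is empty.}

As usual, $f$ is given by a value oracle, and $\cL$ is given by its smallest set, its largest set and its associated preorder. For $A,B\subseteq E$ let $[A,B]=\{S\in\cL\colon A\subseteq S\subseteq B\}$. A submodular function can be minimized over $[A,B]$ in polynomial time \cite[Chapter~10]{GLS}.

\section{A criterion for common nonzeros modulo distinct primes}\label{sec:common}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:common}
Fix distinct primes $p_1,\dots,p_r$. For every integer $\Delta\ge2$ there is an integer $\kappa\ge1$ with $\ln\kappa=O(\Delta^{2r-2}\ln\Delta)$ and the following property. Let $g_j\colon2^V\to\F_{p_j}$, $j=1,\dots,r$, be polynomials of degree at most $\Delta$. Suppose that for every $j$ there are more than $\kappa$ variables $v$ with $g_j(\{v\})\ne0$. Then some $C\subseteq V$ satisfies $g_j(C)\ne0$ for all $j$.
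\end{theorem}

The proof requires four lemmas. In the first three, $p$ and $q$ are distinct primes, $D\ge1$, and $\Phi$ is a nonzero polynomial over $\F_p$ of degree at most $D$. We ask when a polynomial over $\F_q$ can be constant on $\supp\Phi$. For linear forms, statements of this kind are known under the name \emph{immunity} \cite{AR}.

\begin{lemma}\label{lem:linear}
A linear form $\ell$ over $\F_q$ with more than $2D$ nonzero coefficients is not constant on $\supp\Phi$.
\end{lemma}
\begin{proof}
Let $\ell(x)=\sum_v a_vx_v$, and suppose that $\ell=c$ on $\supp\Phi$. Let $\omega$ be a primitive $q$-th root of unity in an extension of $\F_p$. Then $\Phi(x)\omega^{\ell(x)}=\omega^c\Phi(x)$ for all $0/1$-vectors $x$.

Choose a top monomial $S$ of $\Phi$ and write $x=(y,z)$, where $y$ is the part on $S$. Multiply the identity by $(-1)^{|S|-|y|}$ and sum over $y$. The right-hand side becomes the nonzero constant $\omega^c\Phi_S$. The left-hand side becomes $\omega^{\ell(0,z)}\Psi(z)$ for a polynomial $\Psi$ of degree at most $D$. Hence
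\[
 \Psi(z)=\omega^c\Phi_S\prod_{v\notin S}\bigl(1+(\omega^{-a_v}-1)z_v\bigr).
\]
The degree of this product is the number of $v\notin S$ with $a_v\ne0$. This number exceeds $D$, a contradiction. \qed
\end{proof}

The next lemma supplies the two partial assignments that will be compared.

\begin{lemma}\label{lem:pair}
Let $k\ge1$ and $A\ge16Dk$, and let $\Phi$ have the variables $x_1,\dots,x_A$. Let $\ell_1,\dots,\ell_A$ be linear forms over $\F_q$ such that $x_a$ has a nonzero coefficient in $\ell_a$ for every $a$. Then there are $x,x'\in\supp\Phi$ with $\ell_a(x)\ne\ell_a(x')$ for at least $k$ indices $a$.
\end{lemma}
\begin{proof}
Fix $x'\in\supp\Phi$ and put $v_a(x)=\ell_a(x)-\ell_a(x')$. Suppose that for each $x\in\supp\Phi$ fewer than $k$ of the values $v_a(x)$ are nonzero. Choose $x$ uniformly from $\supp\Phi$, and let $J$ be the set of indices $a$ with $\Pr[v_a(x)\ne0]<2k/A$. The $A$ probabilities sum to less than $k$, so $|J|>A/2$.

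For any $D+1$ indices in $J$, the corresponding values $v_a(x)$ are all zero with probability at least $1-2k(D+1)/A\ge3/4$. By (P3) this happens on more than $2^{A-D-1}$ points. By (P4) the corresponding forms are linearly dependent. Thus the forms $\ell_a$, $a\in J$, have rank at most $D$.

It follows that the vectors $(v_a(x))_{a\in J}$, $x\in\supp\Phi$, are spanned by at most $D$ of them. These have at most $Dk$ nonzero positions in total. So there is a set $J'\subseteq J$ with $|J'|>A/2-Dk\ge7D$ such that $\ell_a$ is constant on $\supp\Phi$ for all $a\in J'$.

In a uniformly random linear combination of the forms $\ell_a$, $a\in J'$, each variable $x_a$ with $a\in J'$ has a nonzero coefficient with probability $1-1/q\ge1/2$. Hence some combination has more than $2D$ nonzero coefficients. It is constant on $\supp\Phi$, contradicting Lemma~\ref{lem:linear}. \qed
\end{proof}

We can now carry out the recursion on the order adapted from \cite{CKLWW}. Put
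\[
 \beta(\delta,D)=(2^{\delta+3}D)^{\delta}.
\]
Then $\beta(0,D)=1$, and $\beta(\delta,D)\ge16D\,\beta(\delta-1,2D)$ for $\delta\ge1$.

\begin{lemma}\label{lem:recursion}
Let $g$ be a polynomial over $\F_q$ of degree $\delta\ge1$ on the same variables as $\Phi$. If $g$ has $\beta(\delta,D)$ pairwise disjoint top monomials, then $g$ is not constant on $\supp\Phi$.
\end{lemma}
\begin{proof}
We use induction on $\delta$, for all $D$ and $\Phi$ simultaneously. Let $S_1,\dots,S_A$ be pairwise disjoint top monomials, where $A=\beta(\delta,D)$. Choose $u_a\in S_a$, and put $S'_a=S_a\setminus\{u_a\}$ and $U=\{u_1,\dots,u_A\}$. The sets $S'_a$ are disjoint from $U$. Write points as $(x,z)$, where $x$ is the part on $U$, and define
\[
 \ell_a(x)=\sum_{u\in U}g_{S'_a\cup\{u\}}\,x_u .
\]
The coefficient of $x_{u_a}$ in $\ell_a$ is $g_{S_a}\ne0$. Fix $z_0$ such that $\Phi(\cdot,z_0)$ is a nonzero polynomial. Lemma~\ref{lem:pair} yields $x,x'\in\supp\Phi(\cdot,z_0)$ with $\ell_a(x)\ne\ell_a(x')$ for at least $\beta(\delta-1,2D)$ indices $a$. Consider
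\[
 \Phi'(z)=\Phi(x,z)\,\Phi(x',z),\qquad g'(z)=g(x,z)-g(x',z).
\]
The polynomial $\Phi'$ has degree at most $2D$ and is nonzero at $z_0$. In $g'$ all monomials of $g$ that avoid $U$ cancel. So $\deg g'\le\delta-1$, and the coefficient of $S'_a$ in $g'$ is $\ell_a(x)-\ell_a(x')$.

If $\delta=1$, then $g'$ is a nonzero constant. If $\delta\ge2$, then $g'$ has degree $\delta-1$ and $\beta(\delta-1,2D)$ pairwise disjoint top monomials, so by induction it is not constant on $\supp\Phi'$. In both cases $g'(z)\ne0$ for some $z\in\supp\Phi'$. Then $(x,z)$ and $(x',z)$ lie in $\supp\Phi$, and $g$ takes different values at these points. \qed
\end{proof}

Next we pass to $r$ primes. Let $P=\max_jp_j$ and $\alpha_1=1$. For $i\ge2$ define
\[
 K_i=(i-1)\Delta\alpha_{i-1},\qquad D_i=P\Delta(K_i+1)^\Delta,\qquad \alpha_i=(K_i+1)\,\beta(\Delta,D_i).
\]
Then $\ln\alpha_i=O(\Delta^2(\ln\Delta+\ln\alpha_{i-1}))$, and therefore $\ln\alpha_r=O(\Delta^{2r-2}\ln\Delta)$.

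\begin{lemma}\label{lem:blocks}
Let $g_j\colon2^V\to\F_{p_j}$, $j=1,\dots,r$, be nonzero polynomials of degree at most $\Delta$. Suppose that each of them is constant or has $\alpha_r$ pairwise disjoint top monomials. Then their supports have a common point.
\end{lemma}
\begin{proof}
We use induction on $r$ with $P$ fixed. The case $r=1$ is trivial. Let $r\ge2$, write $K=K_r$, $D=D_r$ and $\beta=\beta(\Delta,D)$, and fix $z\in\supp g_r$. For pairwise disjoint \emph{blocks} $B_1,\dots,B_k\subseteq V$ and $I\subseteq\{1,\dots,k\}$ put
\[
 \tilde g_j(I)=g_j\Bigl(z\oplus\bigcup_{i\in I}B_i\Bigr).
\]
By (P1) we have $\deg\tilde g_j\le\deg g_j$. We construct blocks such that
\begin{enumerate}
\item[(a)] $\tilde g_r$ is constant, and hence equal to $g_r(z)\ne0$;
\item[(b)] for every nonconstant $g_j$ with $j<r$, the polynomial $\tilde g_j$ has $\alpha_{r-1}$ pairwise disjoint monomials of size $\deg g_j$.
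\end{enumerate}
The induction hypothesis for $\tilde g_1,\dots,\tilde g_{r-1}$ then completes the proof.

We start with no blocks and perform $\alpha_{r-1}$ rounds for each nonconstant $g_j$ with $j<r$. A round for $g_j$ preserves (a). It adds $\delta=\deg g_j$ blocks, each of size at most $\beta$, whose indices form a monomial of $\tilde g_j$. By (\ref{moebius}), later blocks do not change the coefficient of this monomial. There are never more than $K$ blocks.

Consider a round for $g_j$. The existing blocks contain at most $K\beta$ variables, and $\alpha_r=(K+1)\beta$. So there are pairwise disjoint top monomials $S_1,\dots,S_\beta$ of $g_j$ that avoid these blocks. Partition their union into sets $U_1,\dots,U_\delta$, each containing one variable of every $S_a$. Introduce a new $0/1$-variable $b_u$ for each $u$ in this union. The candidates for the new blocks are $\{u\in U_l\colon b_u=1\}$, $l=1,\dots,\delta$.

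For every set $I$ of old and new indices, $\tilde g_r(I)$ is a polynomial in $b$ of degree at most $\Delta$. Hence
\[
 \Phi(b)=\prod_{|I|\le\Delta}\Bigl(1-\bigl(\tilde g_r(I)-g_r(z)\bigr)^{p_r-1}\Bigr)
\]
is a polynomial over $\F_{p_r}$ of degree at most $D$. Since (a) holds for the old blocks, $\Phi(0)=1$. By (P2), every $b\in\supp\Phi$ preserves (a).

Let $T(b)$ be the coefficient in $\tilde g_j$ of the set of the $\delta$ new indices. To compute it, substitute $z_u+(1-2z_u)b_uy_l$ for each $u\in U_l$ and $z_u$ for every other variable $u$, and extract the coefficient of $y_1\cdots y_\delta$. Since $\deg g_j=\delta$, only the monomials $Y$ that consist of exactly one variable from each $U_l$ contribute. Thus
\[
 T(b)=\sum_Y (g_j)_Y\prod_{u\in Y}(1-2z_u)\,b_u ,
\]
where $Y$ ranges over these monomials. All factors $1-2z_u$ are $\pm1$. So $T$ is a polynomial over $\F_{p_j}$ of degree $\delta$ with the pairwise disjoint top monomials $S_1,\dots,S_\beta$. As $\beta\ge\beta(\delta,D)$, Lemma~\ref{lem:recursion} gives $b\in\supp\Phi$ with $T(b)\ne0$. This $b$ defines the required blocks. \qed
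\end{proof}

It remains to arrange the hypothesis of Lemma~\ref{lem:blocks}. We use a standard argument from decision tree complexity, see \cite{BdW}.

\begin{proof}[of Theorem~\ref{thm:common}]
Put $\kappa=r\Delta^2\alpha_r$. Suppose that some nonconstant $g_j$ has an inclusionwise maximal family of pairwise disjoint top monomials with fewer than $\alpha_r$ members. Set all variables of this family to $0$ in all polynomials. Every top monomial of $g_j$ contains such a variable, so $\deg g_j$ decreases, and no degree increases. We repeat this step as long as possible.

There are at most $r\Delta$ steps, and each fixes fewer than $\Delta\alpha_r$ variables. So at most $\kappa$ variables are fixed, and by assumption no $g_j$ has become the zero polynomial. Now Lemma~\ref{lem:blocks} applies. \qed
\end{proof}

\section{A subexponential time algorithm for the CCSM}\label{sec:algo}

From now on, $r$ is the number of prime divisors of $|G|$. All implicit constants depend only on $G$ and $d$. Section~\ref{sec:cover} bounds the covering number, and Section~\ref{sec:enum} turns this bound into an algorithm.

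\subsection{The covering number over finite abelian groups}\label{sec:cover}

The next theorem has no assumption on the degree or on the number of variables.

\begin{theorem}\label{thm:cover}
Let $w\colon2^V\to G$ have at most $n$ monomials, where $n\ge2$. Then some set $C$ with $w(C)=w(V)$ is contained in a union of at most $\exp(O((\ln n)^{1-1/(2r)}))$ monomials of $w$.
\end{theorem}

We first express the condition $w(C)=w(V)$ over prime fields. This is a standard use of Lucas' theorem, see \cite{BBR,BGG}. Let $p_1,\dots,p_r$ be the prime divisors of $|G|$.

\begin{lemma}\label{lem:lucas}
There are polynomials $g_j\colon2^V\to\F_{p_j}$, $j=1,\dots,r$, such that $w(C)=w(V)$ if and only if $g_j(C)\ne0$ for all $j$. Every monomial of every $g_j$ is a union of at most $|G|$ monomials of $w$.
\end{lemma}
\begin{proof}
Write $G$ as a direct sum of cyclic groups of prime power order, and consider a summand $\Z_Q$ with $Q=p^e$. Represent the components of the coefficients $w_Y$ in this summand by nonnegative integers $a_Y$, where $Y$ ranges over the monomials of $w$. Put $s(C)=a_0+\sum_{Y\subseteq C}a_Y$, with $a_0\ge0$ chosen such that $s(V)\equiv-1\pmod Q$. Then $w(C)$ and $w(V)$ agree in this summand if and only if $s(C)\equiv-1\pmod Q$. By Lucas' theorem, this holds if and only if $\binom{s(C)}{Q-1}\not\equiv0\pmod p$.

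Let $\chi_Y(C)$ be $1$ if $Y\subseteq C$ and $0$ otherwise. For $k\ge1$ we have $\binom{a_Y\chi_Y}{k}=\binom{a_Y}{k}\chi_Y$. By Vandermonde's identity, $\binom{s(C)}{Q-1}$ is therefore an integer combination of products of at most $Q-1$ functions $\chi_Y$. Let $g_j$ be the product of these binomial coefficients over all summands belonging to $p_j$, reduced modulo $p_j$. The last claim follows from $\chi_Y\chi_{Y'}=\chi_{Y\cup Y'}$ and $\sum(Q-1)\le|G|$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cover}]
Take $g_1,\dots,g_r$ from Lemma~\ref{lem:lucas}. Each has at most $N=(n+1)^{|G|}$ monomials, and $g_j(V)\ne0$. Let $\Delta=\lceil(\ln N)^{1/(2r)}\rceil\ge2$, take $\kappa$ from Theorem~\ref{thm:common}, and put
\[
 t=2(\kappa+1)\bigl\lceil(rN)^{1/\Delta}\bigr\rceil,\qquad m=rt .
\]
Then $\ln m=O(\Delta^{2r-1}+(\ln N)/\Delta)=O((\ln n)^{1-1/(2r)})$. We find a common nonzero of $g_1,\dots,g_r$ inside a union of at most $m(1+4r^2\ln N)$ of their monomials. By Lemma~\ref{lem:lucas} this proves the theorem.
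\smallskip

\emph{Step 1: Stabilizing the number of monomials.}
For $B\subseteq V$ let $g_j^B$ arise from $g_j$ by setting the variables in $B$ to $1$. Each of its monomials has the form $Y\setminus B$ for a monomial $Y$ of $g_j$. Let $\nu_j(B)$ be their number. It does not increase when $B$ grows, and $1\le\nu_j(B)\le N$ because $g_j(V)\ne0$.

Start with $B=\emptyset$. As long as there are an index $j$ and a union $W$ of at most $m$ monomials of $g_1,\dots,g_r$ with
\[
 \nu_j(B\cup W)\le\Bigl(1-\frac1{4r}\Bigr)\nu_j(B),
\]
replace $B$ by $B\cup W$. The product $\prod_j\nu_j(B)$ lies between $1$ and $N^r$, so there are at most $4r^2\ln N$ replacements. From now on $B$ is the final set.

Let $H=B\cup W$ for a union $W$ of at most $m$ monomials of $g_1,\dots,g_r$. Call a monomial $Y$ of $g_j^B$ \emph{isolated by $H$} if $Y'\setminus H\ne Y\setminus H$ for every other monomial $Y'$ of $g_j^B$. If $\nu'$ monomials are not isolated, then $\nu_j(H)\le\nu_j(B)-\nu'/2$. By the choice of $B$ we obtain
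\begin{equation}\label{isolated}
 \nu'<\frac{\nu_j(B)}{2r}.
\end{equation}

\emph{Step 2: Finding many disjoint sets with nonzero values.}
Partition $\{1,\dots,m\}$ into sets $T_1,\dots,T_r$ of size $t$. For each $i\in T_j$ choose a monomial $Y_i$ of $g_j^B$ uniformly at random, with all choices independent. Put
\[
 H_i=B\cup\bigcup_{l\ne i}Y_l ,
\]
and call $i$ \emph{good} if $Y_i$ is isolated by $H_i$. The set $H_i$ has the form considered in Step~1 and is independent of $Y_i$. By (\ref{isolated}), the expected number of indices that are not good is less than $m/(2r)=t/2$. We fix an outcome in which every $T_j$ contains more than $t/2$ good indices. Define
\[
 \Omega=B\cup\bigcup_{i=1}^mY_i,\qquad X_i=Y_i\setminus H_i,\qquad Z=\Omega\setminus\bigcup_{i=1}^mX_i .
\]
The set $X_i$ is disjoint from $B$ and from all $Y_l$ with $l\ne i$. Hence the sets $X_i$ are pairwise disjoint, $B\subseteq Z\subseteq H_i$, and $X_i\subseteq Y_i\subseteq Z\cup X_i$.

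Let $i\in T_j$ be good, and consider the polynomial $L\mapsto g_j(Z\cup L)$ on the subsets $L$ of $X_i$. Its coefficient at $X_i$ is the sum of the coefficients of all monomials $Y$ of $g_j^B$ with $X_i\subseteq Y\subseteq Z\cup X_i$. One such monomial is $Y_i$. It is the only one, because each of them satisfies $Y\setminus H_i=X_i=Y_i\setminus H_i$. So the polynomial is nonzero, and there is a possibly empty set $L_i\subseteq X_i$ with $g_j(Z\cup L_i)\ne0$.
\smallskip

\emph{Step 3: Reducing the degree.}
For a set $I$ of good indices put
\[
 h_j(I)=g_j\Bigl(Z\cup\bigcup_{i\in I}L_i\Bigr).
\]
By (P1) each $h_j$ has at most $N$ monomials. By Step~2 we have $h_j(\{i\})\ne0$ for all good $i\in T_j$.

From each $T_j$ keep a uniformly random set of $\kappa+1$ good indices, independently for different $j$, and set all other variables to $0$. A given set of $u$ indices is kept with probability at most $\theta^u$, where $\theta=2(\kappa+1)/t\le(rN)^{-1/\Delta}<1$. The expected number of surviving monomials of size greater than $\Delta$ is thus at most $rN\theta^{\Delta+1}\le\theta<1$. So for some choice all restricted polynomials have degree at most $\Delta$.

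Theorem~\ref{thm:common} now yields a set $I$ with $h_j(I)\ne0$ for all $j$. The set $C=Z\cup\bigcup_{i\in I}L_i$ is a common nonzero of $g_1,\dots,g_r$. It is contained in $\Omega$, which is a union of at most $m(1+4r^2\ln N)$ of their monomials. \qed
\end{proof}

\begin{corollary}\label{cor:conj}
Conjecture~\ref{conj} holds, with the bound (\ref{bound}).
\end{corollary}
\begin{proof}
Reduce the polynomial modulo $M$ and apply Theorem~\ref{thm:cover} with $G=\Z_M$. The only set $C$ with $w(C)=w(V)$ is $V$ itself. \qed
\end{proof}

The algorithms use the following reformulation for set systems. The correspondence between the two forms was observed in \cite{BGG}.

\begin{corollary}\label{cor:closure}
There is an integer-valued function $\rho(n)=\exp(O((\ln n)^{1-1/(2r)}))$ with the following property. Let $|F|\le n$, let $\cH\subseteq2^F$ be closed under intersection with $F\in\cH$, and let $w\colon2^F\to G$ have degree at most $d$. If $w(H)\ne w(F)$ for all $H\in\cH\setminus\{F\}$, then some $A\subseteq F$ with $|A|\le\rho(n)$ is contained in no member of $\cH$ other than $F$.
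\end{corollary}
\begin{proof}
Let $V=\cH\setminus\{F\}$. For $Y\subseteq F$ put $\widehat Y=\{H\in V\colon Y\not\subseteq H\}$. For $C\subseteq V$ define
\[
 \widehat w(C)=w\Bigl(F\cap\bigcap_{H\in V\setminus C}H\Bigr)=\sum_{Y\colon\widehat Y\subseteq C}w_Y .
\]
Every monomial of $\widehat w$ has the form $\widehat Y$ with $|Y|\le d$, so there are at most $(n+1)^d$ of them. For $C\ne V$ the intersection is a member of $\cH$ other than $F$, and hence $\widehat w(C)\ne w(F)=\widehat w(V)$. By Theorem~\ref{thm:cover}, $V$ is a union of $\exp(O((\ln n)^{1-1/(2r)}))$ sets $\widehat Y$ with $|Y|\le d$. Let $A$ be the union of the corresponding sets $Y$. No $H\in V$ contains $A$. \qed
\end{proof}

\subsection{The subexponential time CCSM algorithm}\label{sec:enum}

We use the partial enumeration algorithm of \cite{NSZ} with depth $\rho(n)$. Let $E=\{1,\dots,n\}$, and replace $f(S)$ by $2^nf(S)+\sum_{i\in S}2^{i-1}$. The new function is submodular and injective, and its optimal solution is also optimal for the old one. For all $A,B\subseteq E$ with $|A|,|B|\le\rho(n)$ and $[A,E\setminus B]\ne\emptyset$, the algorithm computes the minimizer of $f$ over $[A,E\setminus B]$. It returns the best of these sets that satisfies $w(S)=\gamma$. If there is none, it reports infeasibility.

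\begin{theorem}\label{thm:ccsm}
For all fixed $G$ and $d$, the CCSM$_{G,d}$ can be solved deterministically by
\[
 \exp\Bigl(\exp\bigl(O\bigl((\ln n)^{1-1/(2r)}\bigr)\bigr)\Bigr)=2^{n^{o(1)}}
\]
submodular function minimizations over lattices.
\end{theorem}
\begin{proof}
There are at most $(n+1)^{2\rho(n)}$ pairs $(A,B)$, which gives the bound. Assume that the instance is feasible, and let $S^*$ be its optimal solution. We show that the algorithm encounters $S^*$.

For $A\subseteq S^*$ let $\sigma(A)$ be the minimizer of $f$ over $[A,S^*]$. Clearly $A\subseteq\sigma(A)$ and $\sigma(\sigma(A))=\sigma(A)$. Let $A\subseteq A'\subseteq S^*$. Since $\sigma(A)\cup\sigma(A')\in[A',S^*]$, submodularity gives
\[
 f\bigl(\sigma(A)\cap\sigma(A')\bigr)\le f(\sigma(A))+f(\sigma(A'))-f\bigl(\sigma(A)\cup\sigma(A')\bigr)\le f(\sigma(A)).
\]
The intersection lies in $[A,S^*]$ and $f$ is injective, so $\sigma(A)\subseteq\sigma(A')$. Thus $\sigma$ is a closure operator, and its fixed points form a family $\cH\subseteq\cL$ that is closed under intersection and contains $S^*$.

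Every $H\in\cH\setminus\{S^*\}$ satisfies $f(H)<f(S^*)$, and hence $w(H)\ne\gamma=w(S^*)$. Corollary~\ref{cor:closure} with $F=S^*$ gives a set $A\subseteq S^*$ with $|A|\le\rho(n)$ and $\sigma(A)=S^*$. In other words, $S^*$ minimizes $f$ over $[A,S^*]$.

Now apply the same argument to the lattice of complements, with the functions $S\mapsto f(E\setminus S)$ and $S\mapsto w(E\setminus S)$. The first is submodular, and the second has degree at most $d$ by (P1). We obtain $B\subseteq E\setminus S^*$ with $|B|\le\rho(n)$ such that $S^*$ minimizes $f$ over $[S^*,E\setminus B]$. For every $S\in[A,E\setminus B]$ it follows that
\[
 f(S)\ge f(S\cap S^*)+f(S\cup S^*)-f(S^*)\ge f(S^*).
\]
So the algorithm finds $S^*$ for the pair $(A,B)$. \qed
\end{proof}

For example, a minimum cut in a directed or undirected graph with one side of size divisible by $6$ can be computed exactly in time $2^{n^{o(1)}}$ times a polynomial in the input size. To exclude trivial cuts, one enumerates a vertex on each side.

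\section{The complexity of Horn satisfiability with a congruency constraint}\label{sec:horn}

We identify a truth assignment with the set of its true variables. The models of a Horn formula are closed under intersection. Given a set $A$ of variables, unit propagation finds the least model containing $A$, or shows that there is none, in polynomial time.

\begin{theorem}\label{thm:horn}
Fix $G$ and $d$. Given a Horn formula with $n\ge2$ variables and a constraint (\ref{orderd}), one can find a model that satisfies the constraint, or decide that none exists, in deterministic time $\exp(\exp(O((\ln n)^{1-1/(2r)})))$ times a polynomial in the input size.
\end{theorem}
\begin{proof}
For every set $A$ of at most $\rho(n)$ variables, compute the least model containing $A$, if it exists, and test the constraint. Suppose that the instance is feasible, and let $F$ be an inclusionwise minimal model with $w(F)=\gamma$. Corollary~\ref{cor:closure} applies to the family of models contained in $F$. It gives a set $A$ with $|A|\le\rho(n)$ for which the least model containing $A$ is $F$. \qed
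\end{proof}

Recall that the ETH \cite{IP} implies that 3-SAT with $k$ variables cannot be solved in time $2^{o(k)}$.

\begin{corollary}
Assume the ETH, and let $M$ have at least two distinct prime divisors. Then \textsc{Horn-Sat-Mod}$_M$ is neither in P nor NP-hard.
\end{corollary}
\begin{proof}
By \cite{BGG}, under the ETH the problem cannot be solved in time $n^{o((\log n/\log\log n)^{r-1})}$, so it is not in P. A polynomial time reduction from 3-SAT, combined with Theorem~\ref{thm:horn}, would solve 3-SAT with $k$ variables in time $2^{k^{o(1)}}$. \qed
\end{proof}

We do not know the best exponent in (\ref{bound}). Suppose that the bound holds with an exponent $\alpha>0$ in place of $1-1/(2r)$. A polynomial of degree $\Delta$ that represents NAND of $k$ variables has at most $(k+1)^\Delta$ monomials and covering number at least $k/\Delta$. This gives $\Delta=\Omega(\min\{\sqrt k,(\log k)^{1/\alpha-1}\})$. For $r\ge2$, any $\alpha<1-1/r$ would therefore improve the degree bound $\Omega((\log k)^{1/(r-1)})$ of Tardos and Barrington \cite{TB}.

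\end{document}
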